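\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title{\Large Failure of the purity conjecture for character varieties outside type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The purity conjecture of Hausel, Letellier and Rodriguez-Villegas identifies the pure part of the cohomology of a generic $\mathrm{GL}_m$-character variety of a punctured sphere with the cohomology of a moduli space of Fuchsian systems.
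Both sides are defined for any reductive group.
We prove that the statement is false for every simply connected simple group not of type $A$ or $B_2$, for any number $n\geq 3$ of punctures.
The additional pure classes are vanishing cycles at certain local systems with unipotent local monodromy, which we write down explicitly.
\end{abstract}

\section{Introduction}
The geometric Satake equivalence turns convolution on the affine Grassmannian into the tensor product of representations.
In mixed characteristic it was constructed by Zhu \cite{Zhu} and by Fargues--Scholze \cite{FS}.
Bando \cite{B} identified the two constructions by moving the points of modification apart.
A basic problem about this product is to decide which simple objects occur in it.
For simply laced groups, the saturation conjecture of Kapovich--Millson \cite{KM} predicts the answer; see \cite{KT} for type $A$ and \cite{O} for type $D$.

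This paper comes from an attempt on that conjecture.
If the points are moved apart on $\mathbb{P}^1$, a modification of the trivial bundle along constant flags carries a logarithmic connection.
One would like to show by topology that a compact family of such connections meets the locus of Fuchsian systems, that is, the locus where the bundle is trivial.
The natural tool is the purity conjecture, according to which Fuchsian systems see all of the pure cohomology.
We do not settle the saturation conjecture, and our theorem is not a statement in mixed characteristic.
What we prove is that the purity conjecture itself fails for almost all simple groups.

Let $G$ be a simply connected simple group over $\C$, with a maximal torus $T$, and let $n\geq 3$.
For generic $t=(t_i)\in T^n$ and $a=(a_i)\in\ft^n$ (see \S\ref{ssc:generic}), put
\begin{align*}
\cM_t&:=\{(g_i)\in G^n\mid g_i\text{ is conjugate to }t_i,\ g_1\cdots g_n=1\}\git G,\\
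\cQ_a&:=\{(A_i)\in \fg^n\mid A_i\text{ is conjugate to }a_i,\ A_1+\dots+A_n=0\}\git G.
\end{align*}
These are affine varieties of the same dimension $2d$, with finite quotient singularities.
Fix distinct points $z_1,\dots,z_n\in\C$.
Taking the monodromy of the Fuchsian system with residue $A_i$ at $z_i$ gives a holomorphic map
\[
\nu_a\colon\cQ_a\to\cM_{\exp(2\pi\sqrt{-1}a)}.
\]
Write $PH^k:=W_kH^k$ for the pure part of rational cohomology.
For $\mathrm{GL}_m$, the purity conjecture \cite{Hau,HLRV} asserts that
\begin{equation}\label{eqn:purity}
\nu_a^*\colon PH^*(\cM_{\exp(2\pi\sqrt{-1}a)})\to H^*(\cQ_a)
\end{equation}
is an isomorphism.
Its numerical form says that Kac polynomials are the pure parts of the mixed Hodge polynomials of character varieties.
For other reductive groups, the points of $\cM_t$ and $\cQ_a$ over finite fields are counted in \cite{KNWG}, where the second count is proposed as the analogue of the Kac polynomial.

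Our result is as follows.
\begin{thm}\label{thm:main}
Assume that $G$ is not of type $A$ or $B_2=C_2$, and let $n\geq 3$.
\begin{enumerate}
\item There is a dense Zariski open subset $U\subset T^n$ such that
\[
\dim PH^{2d}(\cM_t)>\dim H^{2d}(\cQ_a)
\]
for all $t\in U$ and all generic $a$.
\item For generic $a$ and all sufficiently small $s>0$, the map $\nu_{sa}^*$ is not injective on $PH^{2d}$.
\end{enumerate}
\end{thm}

The theorem includes $G_2$, $F_4$ and $E_8$.
So the failure is not caused by the center or the fundamental group, in contrast with the failure of Kirwan surjectivity in \cite{CNS}.
We obtain no conclusion for the types $A$ and $B_2$.

For the proof, we let $t$ tend to $1$.
The variety $\cQ_a$ is then the Milnor fiber at the trivial local system.
The point is that other local systems can also have vanishing cycles in the middle degree.
The first example is the following.
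\begin{lemm}[Lemma \ref{lemm:G2}]
There is a nilpotent element $X\in\fg_2$ such that $\exp(X)$ and $\exp(-8X^*)$ generate a Zariski dense subgroup of $G_2$, lie in a conjugacy class of dimension $8$, and have regular unipotent product.
\end{lemm}
Rigid local systems with monodromy group $G_2$ were studied by Dettweiler--Reiter \cite{DR}, and we claim no novelty for the existence of this one.
We give matrices so that it can be checked by hand.
The resolution by filtered local systems used below is standard, see \cite{Sim,Yam}.
The relation between the decomposition theorem and intersection forms is due to de Cataldo--Migliorini \cite{dCM}.

\section{Notation}
\subsection{Notation on groups}
Let $\cB$ be the flag variety of $G$, and put
\[
N:=\dim\cB,\qquad d:=nN-\dim G.
\]
Write $W$ for the Weyl group.
For a cocharacter $\gamma$, let $P(\gamma)$ be the parabolic subgroup of those $g$ for which $\lim_{z\to 0}\gamma(z)g\gamma(z)^{-1}$ exists.
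Once a compact form of $G$ is chosen, $X\mapsto X^*$ denotes the Hermitian adjoint on $\fg$ and on $G$.

For a unipotent element $u$ with conjugacy class $C$, let $\cB_u$ be the variety of Borel subgroups containing $u$.
By the theorems of Steinberg and Spaltenstein (see \cite[Chapter 6]{Hum}), it has pure dimension
\begin{equation}\label{eqn:springer}
\dim\cB_u=\tfrac12(\dim Z_G(u)-\dim T)=N-\tfrac12\dim C.
\end{equation}

\subsection{Notation on character varieties}\label{ssc:generic}
We call $t\in T^n$ \emph{generic} if each $t_i$ is regular and $\prod_i\varpi(w_it_i)\neq 1$ for all fundamental weights $\varpi$ and all $w_i\in W$.
We call $a\in\ft^n$ \emph{generic} if each $a_i$ is regular and $\sum_i\varpi(w_ia_i)\neq 0$ for all $\varpi$ and $w_i$.
For generic $a$, the element
\[
t(s):=\exp(2\pi\sqrt{-1}\,sa)
\]
is generic for all $s\neq 0$ in a small disc $\Delta\subset\C$ around $0$.

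Put
\[
R:=\{(g_i)\in G^n\mid g_1\cdots g_n=1\},\qquad S:=R\git G.
\]
Let $o\in S$ be the image of $(1,\dots,1)$.
Homology and cohomology have coefficients in $\Q$.

\section{Plan of paper}
We construct a proper map $\pi\colon\tM_1\to S$ from an orbifold that deforms to $\cM_t$.
Write $F_y:=\pi^{-1}(y)$.
Theorem \ref{thm:main} rests on three statements.
\begin{enumerate}
\item[(1)] For each $y\in S$, the intersection form on $H_{2d}(F_y)$ is nondegenerate.
\item[(2)] $H^*(F_o)\cong H^*(\cQ_a)$.
\item[(3)] There is a point $y\neq o$ with $H_{2d}(F_y)\neq 0$.
\end{enumerate}
The statements (1) and (2) hold for every $G$ and are proved in \S\ref{sec:prel}.
The assumption on the type is used only for (3), which is proved in \S\ref{sec:extra}.

\section{Preliminaries}\label{sec:prel}
\subsection{The family $\tM$}
Put
\[
\tR:=\{((g_i),(B_i))\in R\times\cB^n\mid g_i\in B_i\}.
\]
The images of the $g_i$ in $B_i/[B_i,B_i]=T$ define a map $\tR\to T^n$.

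Let $\chi=(\chi_1,\dots,\chi_n)$ be a tuple of regular dominant weights.
It defines an ample equivariant line bundle on $\cB^n$, and hence on $\tR$.
For a cocharacter $\gamma$, write
\[
\mu^\chi((B_i),\gamma)=\sum_i\mu^{\chi_i}(B_i,\gamma)
\]
for the Hilbert--Mumford weight.
Up to a fixed sign it equals $\sum_i\langle w_i\chi_i,\gamma\rangle$, where $w_i$ is the position of $B_i$ relative to a Borel subgroup for which $\gamma$ is dominant.
The variety $\tR$ is projective over the affine variety $R$.
By the relative Hilbert--Mumford criterion \cite{GHH}, a point of $\tR$ is stable (resp.\ semistable) if and only if
\[
\mu^\chi((B_i),\gamma)>0\quad(\text{resp. }\geq 0)
\]
for every nontrivial $\gamma$ with $g_1,\dots,g_n\in P(\gamma)$.
By linearity in the dominant cocharacter, it is enough to test those $\gamma$ for which $P(\gamma)$ is maximal.

We always take $\chi$ \emph{generic}, meaning that $\sum_i\langle w_i\chi_i,\varpi^\vee\rangle\neq 0$ for all fundamental coweights $\varpi^\vee$ and all $w_i\in W$.
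Then every semistable point is stable.
The geometric quotient
\[
\tM:=\tR^{\mathrm{st}}/G
\]
is proper over $S$.
Write $\tM_t$ for its fiber over $t\in T^n$, and $\pi\colon\tM_1\to S$ for the natural map.
A particular $\chi$ will be chosen in \S\ref{ssc:stable}.

\begin{lemm}\label{lemm:family}
\begin{enumerate}
\item Locally in the analytic topology, $\tM\to T^n$ is the projection $(\C^{2d}/\Gamma)\times T^n\to T^n$ for a finite group $\Gamma$.
\item If $t$ is generic, forgetting the $B_i$ gives an isomorphism $\tM_t\cong\cM_t$.
\end{enumerate}
\end{lemm}
\begin{proof}
Put $\widetilde G:=\{(g,B)\mid g\in B\}$, which is smooth over $T$ of relative dimension $2N$.
We claim that, at a point of $\tR^{\mathrm{st}}$, the product map $\widetilde G^n\to G$ is a submersion along the fibers of $\widetilde G^n\to T^n$.

Suppose that $x\in\fg$ is orthogonal, for the Killing form, to the image of this differential.
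Put $x_i:=\mathrm{Ad}(g_1\cdots g_{i-1})^{-1}x$.
Conjugating the pair $(g_i,B_i)$ shows that $x_i$ is orthogonal to $(1-\mathrm{Ad}\,g_i)\fg$, so $g_i$ fixes $x_i$.
Hence $x_i=x$ for all $i$.
Multiplying $g_i$ on the left by elements of $[B_i,B_i]$ shows that $x\in\mathrm{Lie}\,B_i$.
Thus $x$ lies in the Lie algebra of the stabilizer of a stable point, and $x=0$.

It follows that $\tR^{\mathrm{st}}\to T^n$ is smooth of relative dimension $2nN-\dim G=2d+\dim G$.
Taking a slice and linearizing the action of the finite stabilizer gives the first assertion.

Let $t$ be generic.
Since $G$ is simply connected, the regular element $t_i$ has trivial stabilizer in $W$.
Therefore $B_i$ is determined by $g_i$ and $t_i$.
If all $g_i$ were contained in a maximal parabolic subgroup, its fundamental character would give a relation $\prod_i\varpi(w_it_i)=1$.
So every point over $t$ is stable, which gives the second assertion.
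\end{proof}

In particular, each $\tM_t$ is a rational homology manifold, and $H_{2d}(\tM_t)$ has an intersection form.

\subsection{Nearby cycles}
Fix a generic $a$.
Let $\tM_\Delta$ be the pullback of $\tM$ along $s\mapsto t(s)$, and let
\[
p\colon\tM_\Delta\to S\times\Delta
\]
be the natural proper map.
Write $\psi$ for the nearby cycle functor at $s=0$.
We use two standard facts: $\psi$ commutes with proper pushforward, and $\psi[-1]$ preserves perverse sheaves (see \cite[Proposition 4.2.11, Theorem 5.2.21]{Dim}).
By Lemma \ref{lemm:family}, we have $\psi\Q=\Q$ on $\tM_1$.
Hence
\begin{equation}\label{eqn:nearby}
R\pi_*\Q\cong\psi Rp_*\Q.
\end{equation}

\begin{prop}\label{prop:nondeg}
For every $y\in S$, the intersection form of $\tM_1$ induces a nondegenerate form on $H_{2d}(F_y)$.
\end{prop}
\begin{proof}
Over $s\neq 0$, the map $p$ is injective by Lemma \ref{lemm:family}.
So $Rp_*\Q[2d+1]$ is perverse there.
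By (\ref{eqn:nearby}), the complex $K:=R\pi_*\Q[2d]$ is perverse.
Since $\Q[2d]$ is the intersection complex of $\tM_1$, the decomposition theorem \cite{BBD} shows that $K$ is semisimple.

Let $i$ be the inclusion of the point $y$.
The form in question corresponds to the natural map
\[
H_{2d}(F_y)=H^0(i^!K)\to H^0(i^*K)=H^{2d}(F_y).
\]
For a simple perverse sheaf other than the skyscraper sheaf at $y$, both $H^0(i^!-)$ and $H^0(i^*-)$ vanish.
For the skyscraper sheaf, the map is the identity.
Thus the map is an isomorphism.
\end{proof}

\begin{prop}\label{prop:trivial}
For every generic $a$, we have $H^*(F_o)\cong H^*(\cQ_a)$.
\end{prop}
\begin{proof}
Put $\mathfrak r:=\{(A_i)\in\fg^n\mid\sum_iA_i=0\}$.
The monodromy map $\mathfrak r\to R$ is holomorphic and $G$-equivariant, and its differential at $0$ is multiplication by $2\pi\sqrt{-1}$.
It therefore induces an equivariant isomorphism between the completed local rings at $0$ and at $(1,\dots,1)$.
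Taking invariants, we see that
\[
\mathfrak r\git G\to S
\]
is an isomorphism of analytic germs at $0$ and $o$.

The local monodromy $g_i$ and the element $\exp(2\pi\sqrt{-1}A_i)$ have the same image in $T/W$.
Moreover, the exponential map $\ft/W\to T/W$ is injective near $0$, and a regular semisimple class is determined by its image in $\ft/W$ or $T/W$.
So the isomorphism of germs identifies $\cQ_{sa}$ with $\cM_{t(s)}$ for small $s\neq 0$.

Choose a proper continuous function $\|\cdot\|\colon\mathfrak r\git G\to\mathbb R_{\geq 0}$ that vanishes only at $0$ and satisfies $\|sx\|=|s|\,\|x\|$.
By (\ref{eqn:nearby}), the group $H^*(F_o)$ is the direct limit, as $\epsilon\to 0$, of the cohomology of
\[
\{(x,\sigma)\mid \sigma\in\C,\ |e^\sigma|<\epsilon,\ x\in\cQ_{e^\sigma a},\ \|x\|<\epsilon\}.
\]
The substitution $x=e^\sigma x'$ identifies this space with
\[
\{(x',\sigma)\in\cQ_a\times\C\mid |e^\sigma|\max(1,\|x'\|)<\epsilon\}.
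\]
This is the product of $\cQ_a$ with a half-plane.
The transition maps commute with the projections to $\cQ_a$, so the proposition follows.
\end{proof}

\section{The additional pure classes}\label{sec:extra}
From now on, $G$ is not of type $A$ or $B_2$.
We first construct triples of unipotent elements.
Then we make them stable by a choice of flags, and finally we prove the main theorem.

\subsection{A triple in $G_2$}
Let $V$ be the $7$-dimensional representation of $G_2$.
Its weights are $0$ and the short roots $\pm\varepsilon_1,\pm\varepsilon_2,\pm\varepsilon_3$, where $\varepsilon_1=\varepsilon_2+\varepsilon_3$.
Choose weight vectors $v_0,v_{\pm1},v_{\pm2},v_{\pm3}$ such that the invariant form satisfies $(v_j,v_{-j})=1$ for $j\neq 0$ and $(v_0,v_0)=-2$.

Let $e,f$ be the nilpotent members of an $\mathfrak{sl}_2$-triple for the short root $\varepsilon_1$.
Let $E,F$ be those for the long root $\varepsilon_1+\varepsilon_2$.
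After rescaling $e$, $E$ and $v_{\pm3}$, skew-symmetry and the $\mathfrak{sl}_2$-relations give
\begin{align*}
e&\colon\ v_{-1}\mapsto v_0,\quad v_0\mapsto 2v_1,\quad v_{-2}\mapsto v_3,\quad v_{-3}\mapsto -v_2,\\
f&\colon\ v_1\mapsto v_0,\quad v_0\mapsto 2v_{-1},\quad v_3\mapsto v_{-2},\quad v_2\mapsto -v_{-3},\\
E&\colon\ v_{-1}\mapsto v_2,\quad v_{-2}\mapsto -v_1,\\
F&\colon\ v_2\mapsto v_{-1},\quad v_1\mapsto -v_{-2}.
\end{align*}
The other basis vectors are sent to zero.
Put $X:=e+E$.
For the standard compact form, in which the $v_j$ are orthogonal with $|v_0|^2=2$ and $|v_j|^2=1$ otherwise, we have $X^*=f+F$.
Define
\[
u_1:=\exp(X),\qquad u_2:=\exp(-8X^*),\qquad u_3:=(u_1u_2)^{-1}.
\]

\begin{lemm}\label{lemm:G2}
The elements $u_1,u_2,u_3$ are unipotent, with Jordan types $(3,2,2)$, $(3,2,2)$, $(7)$ on $V$.
Their conjugacy classes in $G_2$ have dimensions $8,8,12$.
They generate a Zariski dense subgroup of $G_2$.
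\end{lemm}
\begin{proof}
The operators $X$, $X^2$, $X^3$ have ranks $4,1,0$.
This gives the Jordan types of $u_1$ and $u_2$.
In the basis $v_1,v_2,v_3,v_0,v_{-3},v_{-2},v_{-1}$, we have
\[
u_1u_2-1=
\begin{pmatrix}
40&-8&8&-14&0&-1&1\\
64&-16&0&-16&-1&0&1\\
8&0&-8&0&0&1&0\\
56&-8&0&-16&0&0&1\\
0&8&0&0&0&0&0\\
8&0&-8&0&0&0&0\\
64&-8&0&-16&0&0&0
\end{pmatrix}=:(m_{jk}).
\]
Here $\sum_jm_{jj}=0$, $\sum_jm_{jj}^2=2176$ and $\sum_{j<k}m_{jk}m_{kj}=-1088$.
Therefore $\tr(u_1u_2)=\tr((u_1u_2)^2)=7$.
Since $\wedge^2V=V\oplus\fg_2$, both fundamental characters take the same value at $u_1u_2$ as at $1$.
Thus $u_3$ is unipotent.

The Zariski closure $H$ of $\langle u_1,u_2\rangle$ is connected, and its Lie algebra is generated by $X$ and $X^*$.
Hence $V$ is a semisimple $H$-module.
The image of $X^2$ is $\C v_1$, so some simple summand $V'$ contains $v_1$.
It then contains
\begin{gather*}
X^*v_1=v_0-v_{-2},\qquad X(v_0-v_{-2})=3v_1-v_3,\qquad X^*v_3=v_{-2},\\
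X^*v_0=2v_{-1},\qquad Xv_{-1}=v_0+v_2,\qquad X^*v_2=v_{-1}-v_{-3}.
\end{gather*}
So $V'=V$.
The only proper connected subgroup of $G_2$ acting irreducibly on $V$ is the principal $\mathrm{PGL}_2$, which has no element of type $(3,2,2)$.
Hence $H=G_2$.

Scott's inequality \cite{Sco} says that $\sum_i\rk(u_i-1)\geq 2\dim V$ for a representation without invariants or coinvariants.
It gives $\rk(u_3-1)\geq 6$, so $u_3$ has type $(7)$.
The unipotent classes of $G_2$ of types $(3,2,2)$ and $(7)$ are the short root class and the regular class.
They have dimensions $8$ and $12$.
\end{proof}

\subsection{Triples in $G$}
\begin{prop}\label{prop:triple}
There are a compact form of $G$, a nilpotent element $X\in\fg$ and a number $c\neq 0$ with the following properties.
\begin{enumerate}
\item The elements $u_1=\exp(X)$, $u_2=\exp(cX^*)$ and $u_3=(u_1u_2)^{-1}$ are unipotent.
\item The image $y\in S$ of $u:=(u_1,u_2,u_3,1,\dots,1)$ is different from $o$.
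\item Let $C_i$ be the conjugacy class of the $i$-th entry of $u$.
There is an irreducible $G$-stable closed subvariety $\cY\subset R\cap\prod_iC_i$ which contains $u$, is mapped to $y$, and satisfies
\[
\dim\cY\geq\tfrac12\sum_i\dim C_i.
\]
\end{enumerate}
\end{prop}
\begin{proof}
In both cases below, $u_1$ and $u_2$ generate a Zariski dense subgroup of a nontrivial semisimple subgroup $H\subset G$.
We take a compact form of $G$ containing the given one of $H$.
Since $H$ is reductive, the orbit of $u$ is closed by Richardson's theorem \cite{Ric}.
Thus $y\neq o$.
Note also that $\dim C_i$ is the rank of $\mathrm{Ad}(u_i)-1$ on $\fg$.

\medskip\noindent
\textbf{Case 1.} $G$ is not of type $C$.

Embed $G_2$ in $G$ through one of the standard chains
\begin{gather*}
G_2\subset\mathrm{Spin}_7\subset\mathrm{Spin}_8\subset\mathrm{Spin}_9\subset\cdots,\\
G_2\subset\mathrm{Spin}_8\subset F_4\subset E_6\subset E_7\subset E_8.
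\end{gather*}
As a $G_2$-module, $\fg$ is the sum of $\fg_2$, some number $k$ of copies of $V$, and a trivial module.
Take the triple of Lemma \ref{lemm:G2}, and let $\cY$ be the orbit of $u$.
Then $\dim\cY=14+7k$, while
\[
\sum_i\dim C_i=(8+8+12)+k(4+4+6)=2(14+7k).
\]

\medskip\noindent
\textbf{Case 2.} $G=\mathrm{Sp}_{2m}$ with $m\geq 3$.

The product of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-4&1\end{smallmatrix}\right)$ has trace $-2$.
So these matrices give three nontrivial unipotent elements of $H:=\mathrm{PGL}_2$ with product $1$.
They have the required form with $c=-4$, and they generate a Zariski dense subgroup.
Let $V_0$ be the $3$-dimensional irreducible representation of $H$, and put $k:=2m-6$.
Embed
\[
H\subset\mathrm{GL}(V_0)\subset\mathrm{Sp}(V_0\oplus V_0^*)\subset\mathrm{Sp}(V_0\oplus V_0^*\oplus\C^k)=G.
\]
As an $H$-module, $\fg$ is the sum of three $5$-dimensional irreducible modules, $1+2k$ copies of $V_0$, and a trivial module.
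Hence
\[
\tfrac12\sum_i\dim C_i=\tfrac32(14+4k)=21+6k.
\]

The unipotent radical of the Siegel parabolic subgroup of $\mathrm{Sp}(V_0\oplus V_0^*)$ is the vector group $J:=\Sym^2V_0$.
It is the sum of a $5$-dimensional irreducible module and a trivial line.
Let $Z$ be the set of tuples $(g_1,g_2,g_3,1,\dots,1)\in R$ in which each $g_i$ is conjugate to $u_i$ under $J$.
Writing $g_i=j_iu_i$, we identify $Z$ with the vector space of cocycles
\[
\Bigl\{(j_i)\in\bigoplus_{i=1}^3(u_i-1)J\Bigm| j_1+u_1j_2+u_1u_2j_3=0\Bigr\}.
\]
The equation takes values in the $5$-dimensional summand, so $\dim Z\geq 12-5=7$.
The coboundaries form a subspace of dimension $5$.
Let $\Pi$ be the fundamental group of the sphere with three punctures.
Then $Z$ maps onto a subspace of dimension at least $2$ in
\[
H^1(\Pi,J)\subset H^1(\Pi,V_0\otimes V_0)=\mathrm{Ext}^1_\Pi(V_0^*,V_0).
\]

Since $V_0$ is irreducible, extension classes that are not proportional give modules that are not isomorphic.
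So $Z$ meets a family of $G$-orbits of dimension at least $1$.
The endomorphism algebra of a nonsplit extension has dimension $2$.
It contains the identity, which is not in $\mathfrak{sp}_6$.
Therefore the stabilizer in $G$ of the corresponding tuple has dimension at most $1+\dim\mathrm{Sp}_k$.
It follows that
\[
\dim(G\cdot Z)\geq 1+\dim\mathrm{Sp}_{2m}-1-\dim\mathrm{Sp}_k=21+6k.
\]

The center of $\mathrm{GL}(V_0)$ contracts $Z$ to $u$, so $G\cdot Z$ is mapped to $y$.
We take for $\cY$ the closure of $G\cdot Z$ in $R\cap\prod_iC_i$.
\end{proof}

\subsection{Choice of flags and weights}\label{ssc:stable}
Let $u$ and $y$ be as in Proposition \ref{prop:triple}.
\begin{lemm}\label{lemm:stable}
For some generic $\chi$, there is a stable point of $\tR$ lying over $u$.
\end{lemm}
\begin{proof}
Choose a Borel subgroup $B_1\ni u_1$ and put $B_2:=B_1^*$.
Then $B_2$ contains $u_2$ and is opposite to $B_1$.
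We may assume that $T=B_1\cap B_2$.
Let $T_0\subset T$ be the identity component of the centralizer of $u$ in $T$.

\medskip\noindent
\textbf{Claim 1.} If $\gamma$ is a cocharacter of $T$ and $u_1,u_2\in P(\gamma)$, then $\gamma$ takes values in $T_0$.

Indeed, $X$ and $X^*$ both lie in $\mathrm{Lie}\,P(\gamma)$, and $P(\gamma)^*=P(\gamma^{-1})$.
So $\gamma$ centralizes $X$ and $X^*$.

\medskip\noindent
\textbf{Claim 2.} Some $B_3\in\cB_{u_3}$ has finite stabilizer in $T_0$.

Only finitely many subtori of $T_0$ occur as identity components of stabilizers of points of $\cB$.
Let $T'$ be a nontrivial one, and put $L:=Z_G(T')$.
The $T'$-fixed locus in $\cB_{u_3}$ is a finite union of copies of the Springer fiber of $u_3$ in $L$.
The unipotent element $u_3$ has a nonzero fixed vector in each weight space of $T'$ on $\fg$, so $\dim Z_L(u_3)<\dim Z_G(u_3)$.
By (\ref{eqn:springer}) for $L$ and for $G$, the fixed locus has smaller dimension than $\cB_{u_3}$.
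This proves the claim.

\medskip
Let $\rho$ be the half sum of the positive roots, and put $\chi_3:=\rho$.
On cocharacters of $T_0$, the function $\mu^\rho(B_3,-)$ is, up to the sign of the variable, the support function of the weight polytope of the orbit $T_0B_3$.
By \textbf{Claim 2}, this polytope has nonempty interior.
The function $\mu^\eta(B_1,-)$ is linear on cocharacters of $T$, and every linear function arises from some real weight $\eta$.
Hence we can choose $\eta$ so that
\begin{equation}\label{eqn:eta}
\mu^\eta(B_1,\gamma)+\mu^\rho(B_3,\gamma)>0
\quad\text{for all nontrivial }\gamma\colon\mathbb G_m\to T_0.
\end{equation}

Now let $P=P(\gamma)$ be a maximal parabolic subgroup, with $\gamma$ conjugate to a fundamental coweight $\varpi^\vee$.
Suppose that $P$ lies in the $B_1$-orbit indexed by $w$ and in the $B_2$-orbit indexed by $w'$.
Then $w'\leq w$ in the Bruhat order on cosets, and
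\begin{equation}\label{eqn:opposite}
\mu^\rho(B_1,\gamma)+\mu^\rho(B_2,\gamma)=\langle\rho,w'\varpi^\vee-w\varpi^\vee\rangle\geq 0.
\end{equation}
Equality forces $w=w'$ as cosets, and then $P$ contains $T$.

Put $\chi_1:=M\rho+\eta$, $\chi_2:=M\rho$ and $\chi_i:=0$ for $i\geq 4$.
Choose $B_4,\dots,B_n$ arbitrarily.
As $P$ runs through the maximal parabolic subgroups containing $u_1$ and $u_2$, the weight $\mu^\chi((B_i),\gamma)$ runs through finitely many linear forms in $\chi$.
If $P\supset T$, the form is positive at our $\chi$ by \textbf{Claim 1} and (\ref{eqn:eta}).
Otherwise it is positive for large $M$ by (\ref{eqn:opposite}).
These finitely many strict inequalities persist under small perturbations.
Perturb $\chi$ to a rational, regular dominant and generic tuple, and clear denominators.
\end{proof}

We fix $\chi$ as in Lemma \ref{lemm:stable}.
\begin{cor}\label{cor:fiber}
We have $H_{2d}(F_y)\neq 0$.
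\end{cor}
\begin{proof}
The inverse image $\widetilde\cY\subset\tR$ of $\cY$ lies over $1\in T^n$.
It is an \'etale locally trivial bundle over $\cY$, whose fiber is a product of Springer fibers.
By (\ref{eqn:springer}) and Proposition \ref{prop:triple}, it has pure dimension
\[
\dim\cY+\sum_i\bigl(N-\tfrac12\dim C_i\bigr)\geq nN.
\]
Its stable locus is open, and it is nonempty by Lemma \ref{lemm:stable}.
The quotient of this locus by $G$ is contained in $F_y$ and has dimension at least $nN-\dim G=d$.
A projective variety of dimension at least $d$ has nonzero homology in degree $2d$.
\end{proof}

\subsection{Proof of main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a generic $a$.
Choose neighborhoods $\Omega_o$ and $\Omega_y$ of $o$ and $y$ in $S$ with disjoint closures.
By Lemma \ref{lemm:family} and a partition of unity, the vector field $\partial/\partial(\mathrm{Re}\,s)$ lifts to the orbifold $\tM_\Delta$.
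For small $s>0$, its flow gives an orientation preserving open embedding of a neighborhood of the compact set $F_o\sqcup F_y$ into $\tM_{t(s)}=\cM_{t(s)}$.
We may assume that it sends $F_o$ into $\Omega_o$ and $F_y$ into $\Omega_y$.
We obtain a map
\[
\iota\colon H_{2d}(F_o)\oplus H_{2d}(F_y)\to H_{2d}(\cM_{t(s)})
\]
that preserves intersection numbers, with the two summands orthogonal.
By Proposition \ref{prop:nondeg}, the composition of $\iota$ with
\begin{equation}\label{eqn:forget}
H_{2d}(\cM_{t(s)})\cong H_c^{2d}(\cM_{t(s)})\to H^{2d}(\cM_{t(s)})
\end{equation}
is injective.

The group $H^{2d}_c$ has weights at most $2d$, and the second map in (\ref{eqn:forget}) is a morphism of mixed Hodge structures \cite{Del}.
So its image is contained in $PH^{2d}$.
By Proposition \ref{prop:trivial} and Corollary \ref{cor:fiber},
\begin{equation}\label{eqn:final}
\begin{split}
\dim PH^{2d}(\cM_{t(s)})&\geq\dim H^{2d}(\cQ_a)+\dim H_{2d}(F_y)\\
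&>\dim H^{2d}(\cQ_a).
\end{split}
\end{equation}

We prove (1).
Over some dense Zariski open set $U\subset T^n$ of generic elements, the groups $H^{2d}(\cM_t)$ form a variation of mixed Hodge structures.
Thus $\dim PH^{2d}(\cM_t)$ is constant on $U$.
By Proposition \ref{prop:trivial}, the number $\dim H^{2d}(\cQ_a)$ is the same for all generic $a$.
So we may choose $a$ such that $\exp(\C a)$ is Zariski dense in $T^n$.
Then $t(s)\in U$ for all small $s\neq 0$, and (1) follows from (\ref{eqn:final}).

We prove (2).
A nonzero element of $H_{2d}(F_y)$ gives a nonzero class $\beta\in PH^{2d}(\cM_{t(s)})$ whose restriction to $\cM_{t(s)}\cap\Omega_o$ is zero.
The homology of $\cQ_a$ is carried by a compact subset $D$, and hence that of $\cQ_{sa}$ is carried by $sD$.
For small $s$ we have $\nu_{sa}(sD)\subset\Omega_o$.
Therefore $\nu_{sa}^*\beta=0$.
\end{proof}

\end{document}
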